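# Transmission spectrum of a tunneling particle at arbitrary coupling to an oscillator bath: positive path-integral approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy distribution of a particle that tunnels while coupled to a zero-temperature oscillator bath is obtained without expanding in the coupling. In the limit of deep leads, the solution of the scattering problem is shown to be a positive mixture of compound Poisson distributions. This gives the semiclassical exponent for any barrier and any bath, and an explicit action for a single-frequency bath of any strength. For an Ohmic bath with friction coefficient $\eta$, the zero-bias power law has the exponent $M\eta d^2/\pi\hbar$ at every $\eta$, where $M$ is the mass and $d$ the barrier width. For a thick rectangular barrier the exponent of the whole spectrum is found in closed form, at fixed $\hbar$ and any $\eta>0$. The probability of crossing with energy loss at most $\epsilon$ is $\exp\{-(M\eta d^2/\hbar)[\mathbf K(r)/\mathbf K(\sqrt{1-r^2})+o(1)]\}$. Here $\mathbf K$ is the complete elliptic integral, $r=\Delta^*/(\Delta^*+\epsilon)$, and $\Delta^*$ is an explicitly renormalized barrier height.

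PACS numbers: 73.40.Gk

## I. Introduction

Much more is known about how often a damped particle tunnels than about the energy with which it emerges. The bounce method of Caldeira and Leggett [1] gives total rates at any friction, and for special potentials it also gives the mean energy loss [2]. The full distribution of the loss is available when the crossing is treated as instantaneous. This is the $P(E)$ theory of the Coulomb blockade [3], whose Ohmic power law is an orthogonality edge of the kind still being studied in other models [4]. Effects of the finite crossing time were examined by Bruinsma and Bak [5], Nazarov [6], Korotkov [7], and Ueda and Ando [8].

The work closest to ours is that of Ueda [9], who wrote the spectrum as a double real-time functional integral. He evaluated it by stationary phase, with the help of a shift of time arguments that he justified by its consequences. His explicit results are of first order in the coupling. For an Ohmic bath he found a differential conductance proportional to $V^{\eta T_0S_0/2\pi\hbar}$ when $\eta T_0\ll1$. Here $T_0=d\sqrt{M/2\Delta}$, $S_0=4\Delta T_0$, and $\Delta$ is the barrier height measured from the incident energy. Since $T_0$ grows with $d$, this condition fails for every sufficiently thick barrier.

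At strong friction one expects a suppression $\exp(-AM\eta d^2/\hbar)$ with $A$ of order unity [1], and $A=1$ is used in a phenomenological treatment of the rectangular barrier [10]. To our knowledge, $A$ has not been determined as a function of the energy loss.

The purpose of this paper is to remove the weak-coupling restriction and to replace stationary phase by proofs. Let $\rho[0,\epsilon]$ be the transmitted weight with energy loss at most $\epsilon$. Our main result is that, for a rectangular barrier, an Ohmic bath with any $\eta>0$, and any $\epsilon>0$,

$$
\lim_{d\to\infty}\frac{\hbar}{M\eta d^2}\ln\rho[0,\epsilon]=-\frac{\mathbf K(r)}{\mathbf K(\sqrt{1-r^2})},\qquad r=\frac{\Delta^*}{\Delta^*+\epsilon}. \tag{1}
$$

The argument of $\mathbf K$ is the modulus. No semiclassical limit is taken in Eq. (1). Quantum fluctuations enter only through $\Delta^*=\Delta+\delta$, where, for a bath with spectral density $J$,

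$$
\delta=\frac{\hbar}{2\pi}\int_0^\infty\ln[1+B(\nu)]\,d\nu,\qquad B(\nu)=\frac{2}{\pi M}\int_0^\infty\frac{J(\omega)\,d\omega}{\omega(\omega^2+\nu^2)}. \tag{2}
$$

We work at zero temperature and with deep leads: the incident energy tends to infinity at fixed $\Delta$, before any other limit is taken. The exponents of Ref. [9] likewise depend on the incident energy only through $\Delta$, and place no upper limit on the loss. We make no claim about leads of finite depth.

Section II derives an exact formula for the spectrum and compares it with $P(E)$ theory. Section III obtains the semiclassical exponent at arbitrary coupling, and Sec. IV evaluates the action for a single-frequency bath. Section V treats the Ohmic bath and proves Eq. (1).

## II. Exact formula for the transmission spectrum

### A. Scattering problem

We use the model of Ref. [9]. With the particle held at $x\in[0,d]$, the bath Hamiltonian is

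$$
H_x=H_0-x\Phi+\tfrac12\mu x^2\ge0. \tag{3}
$$

Here $H_0$ describes free oscillators with ground state $\Omega$ of energy zero. The force $\Phi$ is linear in their coordinates, and $\langle\Omega,\Phi e^{-|\tau|H_0/\hbar}\Phi\Omega\rangle=\hbar\alpha(\tau)$. We write

$$
\alpha(\tau)=\int_0^\infty\frac{d\omega}{\pi}J(\omega)e^{-\omega|\tau|},\quad \mu=\int_{-\infty}^\infty\alpha\,d\tau,\quad dn=\frac{J(\omega)\,d\omega}{\pi\omega^2},\quad \Lambda(s)=\int(1-e^{-\omega s})\,dn. \tag{4}
$$

The spectral density is nonzero, may contain delta functions, and satisfies $\int(1+1/\omega)J\,d\omega<\infty$. Then $\Phi$ is infinitesimally $H_0$-bounded, $\mu=2\int\omega\,dn$ is finite, and $\Lambda(s)=o(s)$ as $s\to\infty$.

The bath Hamiltonian is $H_0$ for $X<0$ and $H_d$ for $X>d$. The potential vanishes outside $[0,d]$. Inside, it equals $E+\Delta(X)$, where $E=\hbar^2k^2/2M$ is the incident energy and $\Delta(X)\ge\Delta_0>0$ is continuous.

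Let $K_x=(k^2-2MH_x/\hbar^2)^{1/2}$, with the root taken positive or positive imaginary. In the leads the scattering state is

$$
\psi=e^{ikX}\Omega+e^{-iK_0X}[\psi(0)-\Omega]\quad(X<0),\qquad \psi=e^{iK_d(X-d)}\psi(d)\quad(X>d).
$$

Matching derivatives, we can write the Schrödinger equation inside the barrier as

$$
\mathfrak b(v,\psi)\equiv\mathfrak a(v,\psi)-i\sum_{x=0,d}\langle v(x),K_x\psi(x)\rangle=-2ik\langle v(0),\Omega\rangle \tag{5}
$$

for all $v$ in the domain of the form

$$
\mathfrak a(v,\psi)=\int_0^d\Big[\langle v',\psi'\rangle+\frac{2M}{\hbar^2}\langle v,(\Delta(X)+H_X)\psi\rangle\Big]dX.
$$

The forms $\Delta_0+H_x$ are uniformly comparable. The scalar inequality $\lambda|f(0)|^2\le\text{const}\int(|f'|^2+\lambda^2|f|^2)$ for $\lambda\ge1$, together with the spectral theorem, therefore gives

$$
\|(\Delta_0+H_x)^{1/4}v(x)\|^2\le\text{const}\;\mathfrak a(v,v),\qquad x=0,d. \tag{6}
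$$

Thus $\mathfrak b$ is bounded and $\operatorname{Re}\mathfrak b\ge\mathfrak a$. By the Lax–Milgram theorem, Eq. (5) has exactly one solution. The probability of transmission with energy loss in a set $\mathcal B$ is the flux ratio

$$
\mathcal T_k(\mathcal B)=k^{-1}\langle\psi(d),1_{\mathcal B}(H_d)\operatorname{Re}K_d\,\psi(d)\rangle. \tag{7}
$$

### B. Deep leads

Let $\phi$ solve the same equation inside the barrier with $\phi(0)=\Omega$ and $\phi(d)=0$. It does not depend on $k$. It differs from $(1-X/d)\Omega$ by a vector in the domain of the Dirichlet Hamiltonian. Hence $\phi''$ is square integrable, and $\phi'(0)$ and $\phi'(d)$ are normalizable bath states.

Since $K_0\Omega=k\Omega$, the difference $\chi=\psi-2\phi$ obeys

$$
\mathfrak b(v,\chi)=2\langle v(0),\phi'(0)\rangle-2\langle v(d),\phi'(d)\rangle. \tag{8}
$$

We put $v=\chi$ and subtract the imaginary part from the real part:

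$$
\mathfrak a(\chi,\chi)+\sum_{x=0,d}\big\||K_x|^{1/2}\chi(x)\big\|^2\le\text{const}\sum_{x=0,d}\|\chi(x)\|.
$$

Because $|K_x|+(2MH_x)^{1/2}/\hbar\ge k$, Eq. (6) shows that the left side is at least a constant times $k\sum_x\|\chi(x)\|^2$. It follows that $\|\chi(x)\|$ and $\mathfrak a(\chi,\chi)$ are $O(1/k)$.

Now let $\mathcal B$ be bounded, and take $v=(X/d)f$ with $f$ any unit vector in the range of $1_{\mathcal B}(H_d)$. Equation (8) gives

$$
\|1_{\mathcal B}(H_d)[iK_d\psi(d)-2\phi'(d)]\|=O(k^{-1/2}).
$$

On this range $K_d/k\to1$ uniformly, so

$$
\lim_{k\to\infty}\frac{k^2}{4}\mathcal T_k(\mathcal B)=\rho(\mathcal B)\equiv\|1_{\mathcal B}(H_d)\phi'(d)\|^2. \tag{9}
$$

The measure $\rho$ is the transmission spectrum studied below. For a rectangular barrier without a bath it has the familiar weight $\kappa^2/\sinh^2\kappa d$, with $\kappa=\sqrt{2M\Delta}/\hbar$.

### C. Positive path-integral representation

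Consider Brownian motion with variance $\sigma^2=\hbar/M$ per unit time, started at $x$. By the Feynman–Kac formula [11], $\phi(x)$ is the expectation of $w_XU_X\Omega$ on the event that the path leaves $(0,d)$ through $0$. Here $X$ is the path read backward,

$$
w_X=e^{-\int\Delta(X)\,d\tau/\hbar},
$$

and $U_X$ is the time-ordered exponential of $-\int H_{X(\tau)}d\tau/\hbar$.

This event has probability $(d-x)/d$. Conditioned on it, the distance from $d$ is a three-dimensional Bessel process [12]. Letting $x\to d$, we obtain

$$
-\phi'(d)=d^{-1}\,\mathbb E[w_XU_X\Omega]. \tag{10}
$$

In this average $X(\tau)=d-R(T-\tau)$. The process $R$ is the modulus of a three-dimensional Brownian motion started at the origin, and $T$ is the time at which it first reaches $d$. We call a path from $0$ to $d$ with values in $[0,d]$ a *crossing*.

Given crossings $X$ and $Y$ of durations $T$ and $T'$, let $Z$ follow $X$, rest at $d$ for a time $s\ge0$, return along $Y$, and vanish at all other times. The Gaussian average over the bath [1,11] gives

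$$
\langle U_Y\Omega,e^{-sH_d/\hbar}U_X\Omega\rangle=e^{-D[Z]/\hbar},
$$

where

$$
\begin{aligned}
D[Z]&=\frac14\iint\alpha(\tau-\tau')[Z(\tau)-Z(\tau')]^2d\tau\,d\tau'\\
&=\frac12\int dn\iint e^{-\omega|\tau-\tau'|}dZ(\tau)\,dZ(\tau')=\frac M2\int\frac{d\nu}{2\pi}\,\nu^2B(\nu)|\hat Z(\nu)|^2 .
\end{aligned} \tag{11}
$$

Stieltjes integrals are defined by partial integration. For paths with values in $[0,d]$, the first form implies

$$
|D[Z]-D[\tilde Z]|\le\mu d\int|Z-\tilde Z|\,d\tau. \tag{12}
$$

In particular, $U_X\Omega$ depends continuously on the path, which justifies the limit in Eq. (10).

We now define

$$
a_X(\omega)=\int_0^Te^{-\omega(T-\tau)}dX=\omega\int_0^\infty e^{-\omega t}R(t\wedge T)\,dt,\qquad \beta_X(\omega)=\iint e^{-\omega|\tau-\tau'|}dX\,dX. \tag{13}
$$

The second expression for $a_X$ shows that $de^{-\omega T}\le a_X\le d$. The Cauchy–Schwarz inequality for the kernel $e^{-\omega|\tau-\tau'|}$ gives $\beta_X\ge a_X^2$. Writing $D_s(X,Y)$ for $D[Z]$, we have

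$$
D_s(X,Y)=\int\Big[\frac{\beta_X+\beta_Y}{2}-e^{-\omega s}a_Xa_Y\Big]dn=D_0(X,Y)+\int(1-e^{-\omega s})\,a_Xa_Y\,dn. \tag{14}
$$

Since $a_Xa_Y$ is positive, the last term is the Laplace exponent of a probability distribution. Let $P_{XY}$ be the law of the total energy $\sum_i\hbar\omega_i$ of a Poisson process of quanta with intensity $a_Xa_Y\,dn/\hbar$. Uniqueness of Laplace transforms gives

$$
\rho(\mathcal B)=d^{-2}\,\mathbb E\big[w_Xw_Y\,e^{-D_0(X,Y)/\hbar}\,P_{XY}(\mathcal B)\big], \tag{15}
$$

with $X$ and $Y$ independent.

Equation (15) holds for every coupling strength and every $\hbar$. All its terms are nonnegative, so any subset of paths gives a lower bound on the spectrum. The rest of the paper relies on this property.

### D. Comparison with sudden tunneling

The $P(E)$ distribution $P_{\rm s}$ is the compound Poisson law with intensity $d^2dn/\hbar$. It factorizes as $P_{\rm s}=P_{XY}*Q_{XY}$, where $Q_{XY}$ has intensity $(d^2-a_Xa_Y)\,dn/\hbar$. The total mass $N$ of this intensity is at most $d^2\Lambda(T+T')/\hbar$. Thus $Q_{XY}$ has an atom $e^{-N}>0$ at zero, even when $P_{\rm s}$ has none. For $\epsilon>0$ we have $P_{\rm s}[0,\epsilon]>0$, and the factorization gives

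$$
1\le\frac1{Q_{XY}[0,\epsilon]}\le\frac{P_{XY}[0,\epsilon]}{P_{\rm s}[0,\epsilon]}\le e^N .
$$

The ratio therefore tends to $e^N$ as $\epsilon\to0$.

By Eq. (14), $N-D_0/\hbar$ is a sum of one term depending on $X$ and one depending on $Y$. The average of $d^{-2}w_Xw_Ye^{N-D_0/\hbar}$ is consequently $\mathcal A^2$, where

$$
\mathcal A=d^{-1}\,\mathbb E\Big[w_X\exp\Big(\frac1{2\hbar}\int(d^2-\beta_X)\,dn\Big)\Big]. \tag{16}
$$

The quantity being averaged is positive and at most $\exp\{[-\Delta_0T+d^2\Lambda(2T)/2]/\hbar\}$. This is bounded in $T$, so $0<\mathcal A<\infty$. Dominated convergence in Eq. (15) now yields

$$
\rho[0,\infty)\le\frac{\rho[0,\epsilon]}{P_{\rm s}[0,\epsilon]}\le\mathcal A^2,\qquad \lim_{\epsilon\to0}\frac{\rho[0,\epsilon]}{P_{\rm s}[0,\epsilon]}=\mathcal A^2. \tag{17}
$$

The first inequality says that a finite crossing time can only shift the normalized spectrum toward smaller losses. The limit says that $P(E)$ theory is exact at the elastic edge up to one constant, for every barrier, bath and coupling strength.

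## III. Semiclassical limit

### A. Tunneling exponent

For a crossing of any duration, and a fixed $\epsilon>0$, put

$$
\Sigma[X]=\int_0^T\Big[\frac M2\dot X^2+\Delta(X)\Big]d\tau,\qquad G[X]=\sup_{s\ge0}[D_s(X,X)-\epsilon s].
$$

We show that, with $J$ and $\Delta(X)$ fixed,

$$
-\lim_{\hbar\to0}\hbar\ln\rho[0,\epsilon]=\mathcal S(\epsilon)\equiv\inf_X\{2\Sigma[X]+G[X]\}. \tag{18}
$$

We use Schilder's theorem [13]: on a finite time interval, the three-dimensional Brownian path $W$ obeys a large-deviation principle with speed $1/\hbar$ and rate $\frac M2\int|\dot W|^2$.

*Upper bound.* For every $s\ge0$,

$$
\|1_{[0,\epsilon]}(H_d)U_X\Omega\|^2\le e^{[\epsilon s-D_s(X,X)]/\hbar}. \tag{19}
$$

The triangle inequality in Eq. (10) then gives $\rho[0,\epsilon]^{1/2}\le d^{-1}\mathbb E[w_Xe^{-G[X]/2\hbar}]$. Since $G\ge0$, durations greater than $L$ contribute at most $d^{-1}e^{-\Delta_0L/\hbar}$.

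For the remaining paths, let $F(W)$ be the minimum of $\int\Delta(X)d\tau+G[X]/2$ over those $T\le L$ for which $|W(T)|=d$ and $|W|\le d$ on $[0,T]$. Set $F=\infty$ if there is no such $T$. By Eq. (12) and compactness of $[0,L]$, $F$ is lower semicontinuous. Varadhan's upper bound [13] gives

$$
\limsup_{\hbar\to0}\hbar\ln\mathbb E\,e^{-F/\hbar}\le-\inf_W\Big[\frac M2\int|\dot W|^2+F(W)\Big]\le-\frac{\mathcal S(\epsilon)}2,
$$

where we used $|\dot R|\le|\dot W|$. Letting $L\to\infty$ proves the upper bound on $\rho$.

*Lower bound.* Fix a crossing $X$ of finite action. Mixing it with a small multiple of the straight crossing, we may assume that $R<d$ before time $T$. Continue $R$ beyond $d$ at unit speed for a short time, and take a thin tube around the corresponding radial path in three dimensions.

For any $\lambda>0$ this produces a set of crossings with two properties. By Schilder's theorem, its probability is at least $\exp[-(\frac M2\int\dot X^2+\lambda)/\hbar]$ for small $\hbar$. On it, the duration and the stopped path $R$ are uniformly within $\lambda$ of those of $X$.

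Restrict both crossings in Eq. (15) to this set. The potential terms and $D_0$ are then close to their values for $X$. By Eq. (13), the Poisson intensity is at most $a_\lambda^2\,dn/\hbar$, with $a_\lambda=\min(a_X+\lambda,d)$. Increasing the intensity only decreases the probability of $[0,\epsilon]$. For the increased intensity, Cramér's theorem [13] gives this probability the exponent

$$
\sup_{s\ge0}\Big[\int(1-e^{-\omega s})a_\lambda^2\,dn-\epsilon s\Big].
$$

Because $\Lambda(s)=o(s)$, the supremum can be restricted to a bounded interval independent of $\lambda$. We let $\lambda\to0$ and optimize over $X$, which completes the proof of Eq. (18).

### B. Rectangular barrier

For constant $\Delta$, define

$$
S[Z]=\frac M2\int\dot Z^2d\tau+D[Z],\qquad C(T,s)=\min S[Z], \tag{20}
$$

where $Z$ vanishes outside $[0,2T+s]$ and equals $d$ on $[T,T+s]$.

The minimizer is unique by strict convexity, so it is symmetric in time. It takes values in $[0,d]$, because truncation to that interval lowers $S$. Hence $C$ is the minimum of $M\int\dot X^2+D_s(X,X)$ over crossings of duration $T$. It is nonincreasing in $T$. By Eq. (14), it is concave and nondecreasing in $s$, with slope at most $\mu d^2/2$.

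At fixed $T$, the functional in Eq. (18) is convex in $X$ and concave in $s$, and $s$ may be confined to a compact interval. Sion's minimax theorem [14] therefore gives

$$
\mathcal S(\epsilon)=\inf_{T>0}\,\sup_{s\ge0}\,[\,2\Delta T+C(T,s)-\epsilon s\,]. \tag{21}
$$

### C. Relation to the instanton method

The path $Z$ is a bounce that pauses at the exit for a time $s$ conjugate to the energy loss. At $s=0$ its action is that of Ref. [1]. Selecting an energy by a Legendre transform in imaginary time is an established semiclassical device (see, e.g., Ref. [15]), and imaginary-time actions for the present problem appear in Refs. [6,8,9]. What Eq. (18) adds is a proof, together with the order in which the extrema must be taken.

In Eq. (14) the two crossings are joined at their arrival times. This accounts for the shift of time arguments introduced by hand in Ref. [9].

## IV. Spectrum for a single-frequency bath

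We take a rectangular barrier and $J(\omega')=\pi M\gamma\omega^3\delta(\omega'-\omega)$. In terms of the velocity $v=\dot X$, the quantity to be minimized is

$$
M\int_0^Tv^2d\tau+M\gamma\omega\,(\beta_X-e^{-\omega s}a_X^2),\qquad \int_0^Tv\,d\tau=d.
$$

The Euler equation is $v+\gamma y=v_0$, with a constant $v_0$ and

$$
y(\tau)=\omega\int_0^Te^{-\omega|\tau-\tau'|}v(\tau')\,d\tau'-\omega e^{-\omega(s+T-\tau)}a_X .
$$

The minimum is $C=Mv_0d$. Put $p=\sqrt{1+2\gamma}$ and $t=\tanh(\omega s/2)$. Differentiating $y$, we find

$$
\ddot y=p^2\omega^2y-2\omega^2v_0,\qquad \dot y(0)=\omega y(0),\qquad \omega y(T)=-t\,\dot y(T). \tag{22}
$$

With $L=p\omega T$, the solution is

$$
y=\frac{2v_0}{p^2}\big[1-(1+pb)\cosh p\omega\tau-b\sinh p\omega\tau\big],\qquad b=-\frac{\cosh L-1+tp\sinh L}{p(1+t)\cosh L+(1+tp^2)\sinh L}.
$$

The constraint on $v$ fixes $v_0$ and gives

$$
C(T,s)=Mp^2d^2\left[T+\frac{2\gamma}{p\omega}\,\frac{p(1+t)\sinh L+2(\cosh L-1)}{p(1+t)\cosh L+(1+tp^2)\sinh L}\right]^{-1}. \tag{23}
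$$

Equations (21) and (23) determine the exponent of the spectrum for all $\gamma$ and $\omega T_0$. The action interpolates between that of the bare mass $M$ at small $\omega T$ and that of the dressed mass $M(1+2\gamma)$ at large $\omega T$.

As a check, we expand to first order in $\gamma$ and set $x=\omega T_0$:

$$
\frac{2\Delta T_0+C(T_0,s)}{S_0}=1+\gamma\Big[1-\frac{(1-e^{-x})(3-e^{-x})}{2x}\Big]+\gamma\,\frac{(1-e^{-x})^2}{2x}(1-e^{-\omega s})+O(\gamma^2). \tag{24}
$$

This reproduces both the total suppression and the Poisson weight found in Ref. [9].

## V. Spectrum for an Ohmic bath

We now take

$$
J(\omega)=M\eta\,\omega\,j(\omega),\qquad \theta=\frac{M\eta d^2}{\pi\hbar}, \tag{25}
$$

where the cutoff function $j\ge0$ is bounded, $j(0+)=1$, and $\int\omega j\,d\omega<\infty$. Then $\Lambda(s)$ diverges logarithmically as $s\to\infty$.

### A. Zero-bias anomaly

For $j=e^{-\omega/\omega_c}$, the Laplace transform of $P_{\rm s}$ is $(1+\omega_cs)^{-\theta}$, so $P_{\rm s}$ is a gamma distribution. Equation (17) gives

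$$
\rho[0,\epsilon]\sim\frac{\mathcal A^2}{\Gamma(1+\theta)}\Big(\frac{\epsilon}{\hbar\omega_c}\Big)^{\theta}\qquad(\epsilon\to0). \tag{26}
$$

In the junction formula of Ref. [9], $dI/dV$ is proportional to $\rho[0,eV]$, and $\eta T_0S_0/2\pi\hbar$ equals $\theta$. The exponent obtained there for $\eta T_0\ll1$, which is also that of sudden tunneling [3], therefore receives no correction at any friction or for any barrier shape. The prefactor is given exactly by Eq. (16).

### B. Overdamped trajectory

From here on the barrier is rectangular. We write $C(T,s)=d^2\bar C(T,s)$, where $\bar C$ is independent of $d$, and determine $\bar C(T,\xi T)$ for large $T$ at fixed $\xi>0$.

After centering and rescaling time, $\bar C$ is the minimum of

$$
\frac12\int\frac{d\nu}{2\pi}\,m_T(\nu)|\hat\zeta(\nu)|^2,\qquad m_T(\nu)=\frac{M\nu^2}{T}[1+B(\nu/T)],
$$

over functions $\zeta$ equal to $1$ for $|\tau|\le\xi/2$ and to $0$ for $|\tau|\ge1+\xi/2$. By Eq. (2), $|\nu|B(\nu)$ is bounded and tends to $\eta$ as $\nu\to0$. Thus $m_T(\nu)\to M\eta|\nu|$.

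The limiting functional is $M\eta/2$ times the Dirichlet integral of the harmonic extension of $\zeta$ to the upper half plane. Put $r=\xi/(\xi+2)$, $\mathbf K=\mathbf K(r)$, and $\mathbf K'=\mathbf K(\sqrt{1-r^2})$. The conformal map

$$
z\mapsto w=\int_0^{2z/\xi}\frac{du}{\sqrt{(1-u^2)(1-r^2u^2)}}
$$

takes the half plane to a rectangle of width $2\mathbf K$ and height $\mathbf K'$. The set where $\zeta=1$ becomes the bottom side, and the set where $\zeta=0$ becomes the top side. The Dirichlet integral is conformally invariant. It is minimized by $1-\operatorname{Im}w/\mathbf K'$, with value $2\mathbf K/\mathbf K'$. The same ratio is familiar from four-twist correlators of a free boson [16].

It remains to show that the minima converge. Truncate the extremal function at heights $\lambda$ and $1-\lambda$ and rescale it to $[0,1]$. Its boundary value is then admissible and Lipschitz, and its limiting action is larger by a factor of at most $(1-2\lambda)^{-2}$. Dominated convergence gives the upper bound on $\limsup\bar C$.

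Conversely, the minimizers at finite $T$ lie in $[0,1]$ and have a common bounded support. Along a subsequence they converge weakly to an admissible function, so their Fourier transforms converge pointwise. Fatou's lemma gives the lower bound. We conclude that

$$
\lim_{T\to\infty}\bar C(T,\xi T)=M\eta\,h(\xi),\qquad h(\xi)=\frac{\mathbf K(r)}{\mathbf K(\sqrt{1-r^2})},\qquad r=\frac{\xi}{\xi+2}. \tag{27}
$$

The function $h$ is smooth, with $h'>0$. Since $\bar C$ is monotone in $s$, the limit is unchanged if $s/T$ merely tends to $\xi$.

### C. Quantum fluctuations

At fixed $\hbar$ we must also control the fluctuations about this trajectory and the condition that paths stay inside the barrier. We decompose the measure $d^{-1}\mathbb P$ on crossings according to duration as $\int\mathcal N_T\,dT$, and define

$$
z(T,T',s)=\iint e^{-D_s(X,Y)/\hbar}\,d\mathcal N_T(X)\,d\mathcal N_{T'}(Y).
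$$

Fix $\tau_0<T/2$. By the Markov property, the restriction of $\mathcal N_T$ to $[\tau_0,T-\tau_0]$ is Wiener measure killed at $0$ and $d$. Its end points $x$ and $y$ carry the weight $\frac12\sigma^2q(x)q(d-y)$, where $q$ is the normal derivative of the Dirichlet heat kernel:

$$
q(x)=\frac{2}{\sigma^2\tau_0}\sum_{m\in\mathbb Z}(x+2md)\,g(x+2md). \tag{28}
$$

Here $g$ is the centered normal density of variance $\sigma^2\tau_0$.

Comparison with the half line gives $q(x)\le2d\,g(x)/\sigma^2\tau_0$. If $\sigma^2\tau_0\le\ell^2$ and $\ell\le d/8$, then for $\ell\le x\le2\ell$ the series is alternating with decreasing terms, and it exceeds half of its $m=0$ term. In that case $\int_\ell^{2\ell}q\,dx\ge g(\ell)/2$.

*The determinant.* Let $b$ consist of independent Brownian bridges on two disjoint intervals of lengths $L_1$ and $L_2$, and vanish elsewhere. Its derivative is white noise projected onto functions of zero mean on each interval. Calling this projection $\Pi$, we obtain from Eq. (11)

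$$
\mathcal D\equiv\mathbb E\,e^{-D[b]/\hbar}=\det(1+\Pi B\Pi)^{-1/2},
$$

where $B$ acts as the Fourier multiplier $B(\nu)$. We claim that

$$
1\le\mathcal D\,e^{\delta(L_1+L_2)/\hbar}\le\text{const}\prod_{i=1,2}(1+\mu L_i^2/M)^{1/2}. \tag{29}
$$

For the first inequality we use the normalized cosines $e_m$ of frequency $\nu_m=m\pi/L_i$, $m\ge1$, on each interval. There the kernel $e^{-\omega|\tau-\tau'|}/2\omega$ inverts $\omega^2-\partial_\tau^2$ with repulsive Robin conditions, so it is bounded above by the Neumann inverse. Hence $\langle e_m,Be_m\rangle\le B(\nu_m)$. Hadamard's inequality bounds a positive determinant by the product of its diagonal entries. Since $B$ is decreasing,

$$
\ln\det(1+\Pi B\Pi)\le\sum_{i}\sum_{m\ge1}\ln[1+B(m\pi/L_i)]\le2\delta(L_1+L_2)/\hbar .
$$

For the second inequality, Jensen's inequality in an eigenbasis of $\Pi B\Pi$ gives

$$
\ln\det(1+\Pi B\Pi)\ge\operatorname{tr}[\Pi\ln(1+B)\Pi].
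$$

This trace equals $2\delta(L_1+L_2)/\hbar$ minus the expectations of $\ln(1+B)$ in the two constant modes. Since $B\le\mu/M\nu^2$, each expectation is at most $\ln(1+\mu L_i^2/M)+\text{const}$. This proves Eq. (29).

*Upper bound on $z$.* Take $T'=T$ and $\tau_0=\min(T/4,\hbar/\mu d^2)$, with $d$ large enough that $\mu\tau_0^2\le M$. Replace the four end pieces of duration $\tau_0$ by straight segments. By Eq. (12), this changes $D$ by at most $4\hbar$.

Next add independent Brownian bridges $b$ to these segments. We have $\mathbb E D[b]\le\frac\mu2\mathbb E\int b^2\le\hbar$. By Jensen's inequality, $e^{-D/\hbar}$ before this addition is at most $e$ times its average afterward.

Finally, use the upper bound on $q$ and drop the killing. What remains is an unconstrained Gaussian integral, equal to $(2\pi\sigma^2T)^{-1}\mathcal D\,e^{-C(T,s)/\hbar}$. Therefore

$$
z(T,T,s)\le\text{const}\,\frac{d^4(1+\mu T^2/M)}{\sigma^6\tau_0^4\,T}\,e^{-[C(T,s)+2\delta T]/\hbar}. \tag{30}
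$$

*Lower bound on $z$.* Let $T_1$ and $s$ be fixed positive multiples of $d^2$. In fixed units choose $\ell=d^{1/2}$ and $\tau_0=d^{-1/2}$, and let $T,T'\in[T_1+2\tau_0,T_1+3\tau_0]$. We show that

$$
-\hbar\ln z(T,T',s)\le C(T_1,s)+2\delta T_1+O(d^{7/4}). \tag{31}
$$

For each crossing, keep only end points with $x\in[\ell,2\ell]$ and $d-y\in[\ell,2\ell]$. Their total weight is at least $e^{-O(d^{3/2})}$. Straightening the end pieces changes $D$ by $O(d^{3/2})$, again by Eq. (12).

Let $Z_*$ be the minimizer for $C(T_1,s+2\tau_0)$, placed so that its pause extends ours by $\tau_0$ on each side. Its action is $C(T_1,s)+O(d^{3/2})$, which is $O(d^2)$ by Eq. (27). Define

$$
Z_1=(1-4\ell/d)Z_*+Z_2 .
$$

Here $Z_2$ is piecewise linear. It takes the values $0$, $x$, $y-d+4\ell$ and $4\ell$ at the times $0$, $\tau_0$, $T-\tau_0$ and $T$. It is constant during the pause and is built in the same way on the return.

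The path $Z_1$ has the required straight end pieces, and it lies in $[\ell,d-\ell]$ on the two inner intervals. The path $Z_2$ has kinetic action $O(\ell^2/\tau_0)$ and total variation $8\ell$. By the second form of Eq. (11), $D[Z_2]\le32\ell^2\Lambda(T+T'+s)$. Thus $S[Z_2]=O(d^{3/2})$. Since $S^{1/2}$ is a norm,

$$
S[Z_1]\le C(T_1,s)+O(d^{7/4}).
$$

On the inner intervals, write the path as $Z_1+b$ and keep only $\sup|b|<\ell$. Such paths are not killed. This set is symmetric under $b\to-b$, so the terms linear in $b$ produce a hyperbolic cosine, which is at least $1$. Up to powers of $d$, the inner integral is therefore at least

$$
e^{-S[Z_1]/\hbar}\,\mathbb E\big[e^{-D[b]/\hbar}\,1_{\{\sup|b|<\ell\}}\big].
$$

Of two centered Gaussian measures, the one with the smaller covariance gives at least as much weight to every symmetric convex set (Anderson's inequality [17]). The last expectation is consequently at least $\mathcal D\,\mathbb P(\sup|b|<\ell)$. For a bridge of duration $L$, the lowest Dirichlet mode gives

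$$
\mathbb P(\sup|b|<\ell)\ge\ell^{-1}(2\pi\sigma^2L)^{1/2}\,e^{-\pi^2\sigma^2L/8\ell^2}=e^{-O(d)}.
$$

Together with Eq. (29), this proves Eq. (31).

### D. Exponent for a thick barrier

*Upper bound.* We apply the triangle inequality to the integral over durations in Eq. (10). For any choice of $s=s(T)$,

$$
\rho[0,\epsilon]^{1/2}\le\int_0^\infty dT\;e^{-\Delta T/\hbar}\,e^{\epsilon s/2\hbar}\,z(T,T,s)^{1/2}.
$$

By Eq. (30), the integrand is a product of powers of $d$ and $T$ times

$$
\exp\Big\{-\frac{2\Delta^*T+d^2\bar C(T,s)-\epsilon s}{2\hbar}\Big\}. \tag{32}
$$

Fix $0<\lambda<1$ and put $\xi=2(1-\lambda)\Delta^*/\epsilon$. By Eq. (27), there is a $T_*$ independent of $d$ such that $\bar C(T,\xi T)\ge(1-\lambda)M\eta h(\xi)$ for $T\ge T_*$. For these durations we choose $s=\xi T$. The numerator in Eq. (32) is then at least

$$
2\lambda\Delta^*T+(1-\lambda)M\eta d^2h(\xi).
$$

For $T<T_*$, Eq. (14) and the bound $a_X\ge de^{-\omega T}$ give

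$$
\bar C(T,s)\ge\frac MT+\int e^{-2\omega T_*}(1-e^{-\omega s})\,dn .
$$

The integral diverges as $s\to\infty$, so we choose a fixed $s$ for which it exceeds $M\eta h(\xi)$.

The terms $2\lambda\Delta^*T$ and $Md^2/T$ make the integral over $T$ converge, leaving at most a power of $d$. Letting $d\to\infty$ and then $\lambda\to0$, we find

$$
\limsup_{d\to\infty}\frac{\hbar}{M\eta d^2}\ln\rho[0,\epsilon]\le-h(2\Delta^*/\epsilon). \tag{33}
$$

*Lower bound.* Fix $0<\epsilon_1<\epsilon$, and put

$$
\xi=2\Delta^*/\epsilon_1,\qquad t_1=M\eta h'(\xi)/\epsilon_1,\qquad T_1=t_1d^2 .
$$

Let $\rho_1$ be the part of Eq. (15) in which both durations lie in the window used for Eq. (31). By positivity, $\rho\ge\rho_1$.

The Laplace transform of $\rho_1$ is the integral of $e^{-\Delta(T+T')/\hbar}z(T,T',s)$ over this window. Equation (31) bounds it below. Equation (30) bounds it above, because $z(T,T',s)^2\le z(T,T,s)\,z(T',T',s)$. With Eq. (27), the two bounds match, and for every $u>0$

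$$
-\lim_{d\to\infty}\frac{\hbar}{d^2}\ln\int e^{-ud^2\epsilon'/\hbar}\rho_1(d\epsilon')=\Psi(u)\equiv2\Delta^*t_1+M\eta\,h(u/t_1). \tag{34}
$$

At $u_1=\xi t_1$ we have $\Psi'(u_1)=\epsilon_1$. Consider the probability measure proportional to $e^{-u_1d^2\epsilon'/\hbar}\rho_1(d\epsilon')$. The exponential Chebyshev inequality, with Eq. (34) at values of $u$ just above and just below $u_1$, shows that this measure concentrates at $\epsilon_1$. Removing the exponential weight, we obtain

$$
\liminf_{d\to\infty}\frac{\hbar}{d^2}\ln\rho[0,\epsilon]\ge-[\Psi(u_1)-u_1\epsilon_1]=-M\eta\,h(2\Delta^*/\epsilon_1). \tag{35}
$$

The last equality uses $u_1\epsilon_1=2\Delta^*t_1$.

We now let $\epsilon_1\uparrow\epsilon$. At $\xi=2\Delta^*/\epsilon$ the modulus in Eq. (27) is $r=\Delta^*/(\Delta^*+\epsilon)$. Equations (33) and (35) therefore establish Eq. (1).

The coefficient $A$ of the Introduction is thus a universal function of $\epsilon/\Delta^*$. The cutoff of the bath affects it only through $\delta$. Its limiting forms are

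$$
A\simeq\frac1\pi\ln\frac{8\Delta^*}{\epsilon}\quad(\epsilon\ll\Delta^*),\qquad A\simeq\frac{\pi}{2\ln(4\epsilon/\Delta^*)}\quad(\epsilon\gg\Delta^*), \tag{36}
$$

and it equals $1$ only at $\epsilon=(\sqrt2-1)\Delta^*$.

For small losses, Eq. (36) gives $\rho[0,\epsilon]\approx(\epsilon/8\Delta^*)^\theta$ to logarithmic accuracy. The power is that of Eq. (26), but the energy scale is the renormalized barrier height, in place of the scale $\hbar/T_0$ that appears at weak damping [9]. The crossings that produce this weight last a time proportional to $d^2$, much longer than $T_0$. However small $\eta$ is, the WKB law $e^{-2\kappa d}$ eventually gives way to a Gaussian decay in the width.

The closed form applies to a rectangular barrier. If instead $0<\Delta_-\le\Delta(X)\le\Delta_+$, as for a barrier tilted by a bias, the positivity of Eq. (15) places the exponent between the values of Eq. (1) for $\Delta_-$ and $\Delta_+$.
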